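\documentclass[reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The sharp threshold for jigsaw percolation with any number of colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jigsaw percolation on $r$ graphs with a common vertex set merges two clusters whenever every graph has an edge between them. For two independent binomial random graphs, Cooley, Kapetanopoulos and Makai found a sharp threshold at $p_1p_2=\frac1{4n\ln n}$. For more graphs the threshold was known only up to a factor $2^{O(r^2)}$, and only for $r=o(\sqrt{\ln\ln n})$. We determine the sharp threshold for every $r=r(n)\ge2$ and all edge probabilities. For a fixed number of sparse graphs it lies at
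$$p_1\cdots p_r=\frac{(r-1)^{2r-2}}{r^r\,n(\ln n)^{r-1}}.$$
We also find the second-order term and show that, for $r\ge3$, the critical window has relative width $\Theta(1/\ln n)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and history}

Brummitt, Chatterjee, Dey and Sivakoff~\cite{BCDS} proposed jigsaw percolation to describe people who solve a problem by pooling partial solutions. One graph records who knows whom, and another records whose pieces fit together. Two groups unite when both graphs have an edge between them, and the process \emph{percolates} if a single group remains. Deterministic puzzles were studied in~\cite{BCDS,GS}.

For two independent binomial random graphs, Bollob\'as, Riordan, Slivken and Smith~\cite{BRSS} located the threshold up to a constant factor. The constant was identified in~\cite{CKM}. We write \emph{whp} for ``with probability tending to $1$ as $n\to\infty$''.

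\begin{thm}[Cooley, Kapetanopoulos, Makai~\cite{CKM}]\label{thm:CKM}
Fix $\eps>0$ and let $G_1\sim G(n,p_1)$ and $G_2\sim G(n,p_2)$ be independent. If $p_1p_2\le\frac{1-\eps}{4n\ln n}$, then whp there is no percolation. If $p_1p_2\ge\frac{1+\eps}{4n\ln n}$ and $p_1,p_2\ge\frac{\ln n}n$, then there is percolation whp, given that both graphs are connected.
\end{thm}

The merging rule makes sense for any number of graphs, which we call \emph{colours}. Throughout, $\G=(G_1,\dots,G_r)$ consists of independent graphs $G_i\sim G(n,p_i)$ on $[n]$, where $0<p_1\le\dots\le p_r\le1$, and $P_j:=p_1\cdots p_j$. We call $\G$ \emph{connected} if every $G_i$ is connected. This is necessary for percolation.

\begin{thm}[Cooley, Guti\'errez~\cite{CG}]\label{thm:CG}
Let $2\le r=o(\sqrt{\ln\ln n})$ and $C=2^{8r^2}$. If $nP_j(\ln n)^{j-1}\le1/C$ for some $2\le j\le r$, then whp $\G$ does not percolate. If $nP_j(\ln n)^{j-1}\ge C$ for all $2\le j\le r$ and $np_1\ge C\ln n$, then whp $\G$ percolates.
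\end{thm}

Cooley and Guti\'errez conjectured that this transition is sharp~\cite[Conjecture~19]{CG}, and they asked for the size of the critical window~\cite[Section~3.2]{CG}. The exact threshold for more than two graphs is also posed as a problem in~\cite[Section~5.2]{CKM}.

\subsection{Main theorem}

We extend Theorem~\ref{thm:CKM} to any number of colours, with no restriction on the growth of $r$ or on the probabilities. Put $K:=\lceil40\ln n\rceil$, $F(0):=0$ and
$$F(t):=\prod_{i=1}^r\bigl(1-(1-p_i)^t\bigr)\quad(t>0),\qquad \Lambda(t):=nF(t).$$
Thus $F(t)$ is the probability that every colour occurs among $t$ given pairs of vertices. Let $\check\Lambda$ be the greatest convex minorant of $\Lambda$ on $\{0,1,\dots,K\}$, and define
\begin{equation}\label{eq:J}
J:=\sum_{t=1}^K\psi\bigl(\check\Lambda(t)-\check\Lambda(t-1)\bigr),\qquad
\psi(x):=\begin{cases}x-1-\ln x&\text{if }0<x\le1,\\0&\text{if }x>1.\end{cases}
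\end{equation}

\begin{thm}\label{thm:main}
Let $r=r(n)\ge2$ and $p_i=p_i(n)$ be arbitrary. Let $\eps>0$ be constant or, more generally, let $\eps\gg\ln\ln n/\sqrt{\ln n}$.
\begin{enumerate}[(i)]
\item If $J\ge(1+\eps)\ln n$, then whp $\G$ does not percolate.
\item If $J\le(1-\eps)\ln n$, then whp $\G$ percolates if and only if it is connected.
\end{enumerate}
\end{thm}

We deduce this from a more precise statement. Let $\Pi$ be a Poisson counting process of rate $1$, and set
\begin{equation}\label{eq:sigma}
\sigma:=\pr\bigl[\Pi(\Lambda(t))\ge t\text{ for }t=1,\dots,K\bigr].
\end{equation}

\begin{thm}\label{thm:fine}
Let $r=r(n)\ge2$ and $p_i=p_i(n)$ be arbitrary, let $\omega\to\infty$, and let $D=\ln\ln n$.
\begin{enumerate}[(i)]
\item If $\ln(n\sigma)\le-\omega D$, then whp $\G$ does not percolate.
\item If $\ln(n\sigma)\ge\omega D$, then whp $\G$ percolates if and only if it is connected.
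\end{enumerate}
Both statements hold with $D=1$ if
\begin{equation}\label{eq:three}
r\ge3\quad\text{and}\quad p_3=O(p_2+1/\ln n).
\end{equation}
\end{thm}

In most regimes the criterion has a closed form. Set
$$\gamma_j:=\frac{(j-1)^{2j-2}}{j^j},\qquad\text{so that}\quad\gamma_2=\frac14,\quad\gamma_3=\frac{16}{27},\quad\gamma_4=\frac{729}{256}.$$

\begin{cor}\label{cor:const}
Fix $r\ge2$ and $\eps>0$.
\begin{enumerate}[(i)]
\item If $nP_j(\ln n)^{j-1}\le(1-\eps)\gamma_j$ for some $2\le j\le r$, then whp $\G$ does not percolate.
\item Suppose that $p_i\ln n$ tends to $0$ or to $\infty$ for each $i\ge3$. If $nP_j(\ln n)^{j-1}\ge(1+\eps)\gamma_j$ for all $2\le j\le r$, then whp $\G$ percolates if and only if it is connected.
\item For $r=3$ and small $\eps$, statement (ii) is false without its hypothesis on $p_3$.
\end{enumerate}
\end{cor}

The case $r=2$ recovers Theorem~\ref{thm:CKM}. By (iii), the transition cannot be described for all probabilities by one critical constant for each product $P_j$. For equal probabilities, however, the same formula remains valid when $r$ grows.

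\begin{cor}\label{cor:equal}
Let $2\le r=o(\ln n)$, $p_1=\dots=p_r=p$ and $p_c:=\bigl(\gamma_r/(n(\ln n)^{r-1})\bigr)^{1/r}$. For fixed $\eps>0$, whp $\G$ does not percolate if $p\le(1-\eps)p_c$, and whp it percolates if $p\ge(1+\eps)p_c$.
\end{cor}

Finally, we describe the critical window. Let $a_1=-2.338\ldots$ be the largest zero of the Airy function.

\begin{cor}\label{cor:window}
Fix $r\ge2$ and suppose that $np_1\ge2\ln n$.
\begin{enumerate}[(i)]
\item Let $p_r=o((\ln n)^{-5/3})$ and $nP_r(\ln n)^{r-1}=\gamma_r\bigl(1+x(\ln n)^{-2/3}\bigr)$, with $x$ fixed. The probability of percolation tends to $0$ if $x<x_r$ and to $1$ if $x>x_r$, where $x_r:=3|a_1|(r-1)(r/2)^{1/3}$.
\item Let $r\ge3$, $p_3=O(1/\ln n)$ and $n\sigma=1$. Multiply $p_1$ by $1+x/\ln n$, where $x=o(\ln n)$. The probability of percolation then tends to $0$ if $x\to-\infty$ and to $1$ if $x\to\infty$. Changing $x$ by $o(1)$ changes this probability by $o(1)$.
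\end{enumerate}
\end{cor}

\subsection{Proof strategy}

A cluster that grows by single vertices behaves like a random walk with Poisson increments, and $\sigma$ is the probability that this walk survives. This description goes back to Scalia-Tomba~\cite{ST} and to Janson, \L uczak, Turova and Vallier~\cite{JLTV}. For $\Lambda(t)$ proportional to $t^r$, the corresponding exponent appears in the work of Angel and Kolesnik~\cite{AK} on contagious sets.

The main task is to show that merges between larger clusters help very little, uniformly in $r$. We take two ideas from~\cite{CKM}. A cluster need only absorb clusters no larger than itself, and a crude count of the absorbed clusters suffices because $e^2/8<1$. In place of the enumeration in~\cite{CKM}, we grow all clusters together and weight each by the exact survival probability of the walk started from its size. Lemma~\ref{lem:ratio} bounds the effect of one extra vertex on this weight. It implies that the total weight, slightly discounted, is a supermartingale.

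In the supercritical case we make repeated attempts to grow a cluster, as in~\cite{BRSS,CKM}. Once a cluster has more than $K$ vertices, a first moment argument shows that it takes over the whole graph.

\subsection{The jigsaw process}

Two disjoint vertex sets $A,B$ are \emph{joined}, written $A\sim B$, if every $G_i$ has an edge between them. A pair that is an edge of every $G_i$ is a \emph{full edge}. The process starts from the partition into single vertices, and merges two joined clusters at a time for as long as possible. A set is \emph{percolating} if the process on the graphs induced by it ends with one cluster. Every cluster is percolating. We use three standard facts.
\begin{enumerate}[(J1)]
\item If no two parts of a partition are joined, then by induction every cluster stays inside one part. Hence the final partition does not depend on the order of the merges, and every percolating set lies in a final cluster.
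\item A percolating set with at least two vertices is connected in every colour and contains a full edge.
\item A percolating set of size greater than $m\ge1$ contains one of size in $(m/2,m]$, since a merge at most doubles the largest cluster size (cf.~\cite{AL}).
\end{enumerate}

\subsection{Paper overview}

Section~\ref{sec:prel} collects properties of $\Lambda$ and of the walk. The two halves of Theorem~\ref{thm:fine} are proved in Sections~\ref{sec:sub} and~\ref{sec:super}. In Section~\ref{sec:locate} we estimate $\sigma$ and deduce the other results. Section~\ref{sec:conc} lists what remains to be done.

\section{Preliminaries}\label{sec:prel}

We assume that $n$ is large, and write
$$L:=\ln n,\qquad q_i:=1-p_i,\qquad\lambda_t:=\Lambda(t)-\Lambda(t-1),\qquad d(t):=\Lambda(t)/t.$$
The positive constants $C,c$ may change from line to line. In Sections~\ref{sec:prel}--\ref{sec:super} all estimates are uniform in $r$ and the $p_i$, except that for $D=1$ they may depend on the constant in~\eqref{eq:three}. Let $\cN$ be the event that some percolating set has more than $K$ vertices.

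If $p_1<0.9L/n$, then whp $G_1$ is disconnected~\cite{ER} and there is nothing to prove. So we always assume that $p_1\ge0.9L/n$. Most of the work is done under the further assumption
\begin{equation}\label{eq:range}
n^{-2}\le\sigma\le n^{-1/2}.
\end{equation}
To justify it, note that $\sigma$ is continuous and increasing in the $p_i$. It is $1-o(1)$ when all $p_i=1$, and it is at most $\lambda_1\le L^2/n$ when all $p_i=0.9L/n$. If $\sigma<n^{-2}$, we may therefore raise the $p_i$ until $\sigma=n^{-2}$. If $\sigma>n^{-1/2}$, we may lower them until $\sigma=n^{-1/2}$. The new parameters satisfy the relevant hypothesis of Theorem~\ref{thm:fine} with $D=\ln L$. Since percolation and $\cN$ are increasing events, we may assume~\eqref{eq:range} when proving that percolation is unlikely or that $\cN$ is likely.

\subsection{The growth of $\Lambda$}

The first lemma shows that $\Lambda$ grows at least almost quadratically in the range that matters, whatever the number of colours.

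\begin{lem}\label{lem:growth}
\begin{enumerate}[(i)]
\item For integers $b,t\ge1$ we have $F(bt)-F(b(t-1))\le\Lambda(b)\lambda_t/(n\lambda_1)$.
\item If $t\in[1,n^{2/3}]$ and $d(t)\le2$, then $td'(t)/d(t)\ge1-5/L$. If in addition $t\le K$ and~\eqref{eq:three} holds, then $td'(t)/d(t)\ge1+c$.
\end{enumerate}
\end{lem}

\begin{proof}
With $x_i=-\ln q_i$ we have
$$\beta(t):=\frac{tF'(t)}{F(t)}=\sum_{i=1}^r\frac{x_it}{e^{x_it}-1},$$
where colours with $p_i=1$ contribute $0$. Since $\beta$ is non-increasing, so is $F(bt)/F(t)$. Hence
$$F(bt)-F(b(t-1))\le\frac{F(bt)}{F(t)}\bigl(F(t)-F(t-1)\bigr)\le\frac{F(b)}{F(1)}\cdot\frac{\lambda_t}n,$$
which is (i).

For (ii), note that $td'(t)/d(t)=\beta(t)-1$. Put $u_i=1-q_i^t$, so that $u_1\le\dots\le u_r$. As $y/(e^y-1)\ge e^{-y}$, we have $\beta(t)\ge\sum_i(1-u_i)$. Also $u_1\ge Lt/(2n)$ and $F(t)\le2t/n$, so $u_2\cdots u_r\le4/L$. If $u_1\le1/L$, then
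$$\beta(t)\ge(1-u_1)+(1-u_2\cdots u_r)\ge2-5/L.$$
Otherwise we use the inequality $1-u\ge\ln(1/u)/(2\ln A)$, valid for $A\ge2$ and $1/A\le u\le1$. With $A=L$ it gives $\beta(t)\ge\ln(1/F(t))/(2\ln L)\ge3$.

Now assume~\eqref{eq:three} and $t\le K$. If $u_2\ge1/\ln L$, the same inequality gives $\beta(t)\ge\ln(L/4)/(2\ln\ln L)\ge3$. Otherwise $u_1,u_2$ and $p_2t$ are $o(1)$. Then $p_3=o(1)$ and $p_3t=O(1)$, so $1-u_3$ is bounded away from $0$ and $\beta(t)\ge2+c$.
\end{proof}

Thus on $[1,n^{2/3}]$ the function $d$ increases until it exceeds $2$, and then stays above $2$. Let $k$ be the largest integer in $[1,K]$ with $d(k)\le2$, or $k=0$ if there is none. Then
\begin{equation}\label{eq:d}
\frac{d(t)}{d(s)}\ge\Bigl(\frac ts\Bigr)^{1-5/L}\ge(1-o(1))\frac ts\quad(1\le s\le t\le k),
\qquad d(t)\le\frac14\quad(1\le t\le k/9).
\end{equation}
For integers $1\le t\le k$ put $w_t:=\lambda_t/d(t)$, and note that $1\le w_t\le t$. The next lemma is the only source of the parameter $D$.

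\begin{lem}\label{lem:sum}
For $1\le b\le k$ we have $\sum_{t=b}^kw_t\,d(b)/d(t)\le CbD$.
\end{lem}

\begin{proof}
For $t\ge2$ we have $\lambda_t=d(t)+(t-1)(d(t)-d(t-1))$, and hence
$$\frac{w_t}{d(t)}\le\frac2{d(t)}+\frac{t-1}{d(t-1)}-\frac t{d(t)}.$$
So the sum is at most $2b+2\sum_{b<t\le k}d(b)/d(t)$. Finally, $d(b)/d(t)\le2b/t$ in general, and $d(b)/d(t)\le(b/t)^{1+c}$ under~\eqref{eq:three}.
\end{proof}

\begin{lem}\label{lem:k}
If $\sigma\ge n^{-2}$, then $d(K)>2$ and $F(k^2)=o(1)$.
\end{lem}

\begin{proof}
For integers $1\le t\le K$ we have $\sigma\le\Lambda(t)^t/t!$, so $d(t)\ge e^{-1}n^{-2/t}$. In particular $d(\lceil2L\rceil)\ge e^{-2}$. If $d(K)\le2$, then~\eqref{eq:d} gives $d(K)\ge(20-o(1))e^{-2}>2$, a contradiction.

The second claim is clear if $k\le1$. Otherwise let $t=\lfloor k/2\rfloor\ge k/3$. The function $f(x)=-\ln F(x)=\sum_i\sum_{j\ge1}q_i^{jx}/j$ is log-convex. We have $f(k)\ge L-\ln(2k)\ge L/2$ and
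$$f(t)\le L-\ln t+1+2L/t\le f(k)+3+6L/k\le(1+C/k)f(k).$$
Log-convexity now gives $\ln f(k^2)\ge\ln f(k)-\frac{k^2-k}{k-t}\cdot\frac Ck\ge\ln f(k)-2C$. Hence $f(k^2)\to\infty$.
\end{proof}

\subsection{Small percolating sets}

The following bound replaces the count of spanning trees in~\cite{BRSS,CKM}, which is wasteful for dense colours.

\begin{lem}\label{lem:count}
A given set of $b\ge2$ vertices is percolating with probability at most $F(b)^{b-1}$. The expected number of percolating sets of size $b$ is at most $n\lambda_1y_b$, where $y_b:=\Lambda(b)^{b-2}/(b-2)!$.
\end{lem}

\begin{proof}
Let $\emptyset\ne R\subseteq[b]$, and consider the event that every vertex of $G(b,p_i)$ can be reached from $R$. It does not depend on the pairs inside $R$. A breadth-first search from $R$ examines each pair at most once, so the event has the same probability in the random digraph with arc probability $p_i$. There every vertex outside $R$ needs an incoming arc. The probability is therefore at most $(1-q_i^b)^{b-|R|}$.

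Now use (J2). Taking $|R|=1$ gives the first claim. Taking $R$ to be a full edge bounds the expected number by $\binom nb\binom b2F(1)F(b)^{b-2}\le n\lambda_1y_b$.
\end{proof}

\subsection{The Poisson walk}

Let $Z_t:=\Pi(\Lambda(t))-\Pi(\Lambda(t-1))\sim\Po(\lambda_t)$. For $0\le t\le k$ and $s\ge1$ define
$$h_t(s):=\pr\bigl[s+Z_{t+1}+\dots+Z_u>u\text{ for }u=t,\dots,k\bigr].$$
This is non-decreasing in $s$. It equals $0$ for $s\le t$ and $1$ for $s>k$, and $h_{t-1}(s)=\E\,h_t(s+Z_t)$ for $s\ge t$.

Let $\kappa:=\pr[\Pi(1.5t)\ge t\text{ for all }t\in\mathbb N]>0$. Since $\Lambda(t)>2t$ for $k<t\le K$, Harris's inequality gives
\begin{equation}\label{eq:h0}
h_0(1)\ge\sigma\ge\kappa h_0(1)\ge\kappa\,\pr[Z_1=\dots=Z_k=1]\ge\kappa e^{-2k}\prod_{t=1}^kd(t).
\end{equation}
Here $d(t)\ge\lambda_1$, and $k\le3/\lambda_1$ by~\eqref{eq:d}. Hence~\eqref{eq:range} implies that $k\ge1$ and $\lambda_1=o(1)$.

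For $s>t$ put $R_t(s):=h_t(s+1)/h_t(s)$.

\begin{lem}\label{lem:ratio}
If $0\le t\le k$, $s>t$ and $1\le b\le\min(s,k)$, then
$$R_t(s)\le\frac3{d(b)}\qquad\text{and}\qquad R_t(s)\le1.001\Bigl(1+\frac2{s-t}\Bigr)\max\Bigl\{1,\frac b{2s\,d(b)}\Bigr\}.$$
\end{lem}

\begin{proof}
If $s>k$ then $R_t(s)=1$, so let $s\le k$. Define $H_{k+1}(x)=e^{-x}$ and
$$H_s(x)=\int_x^{\Lambda(s)}H_{s+1}(y)\,dy\qquad(0\le x\le\Lambda(s)).$$
By conditioning on the first point of $\Pi$ after $x$, we see that $e^xH_s(x)$ is the probability that, for every $u=s,\dots,k$, the $(u-s+1)$-th point after $x$ is at most $\Lambda(u)$. Thus $h_t(s)=e^{\Lambda(t)}H_s(\Lambda(t))$.

Let $\mu_s=\min\{1,\lambda_{s+1},\dots,\lambda_k\}$. We prove by downward induction on $s$ that
\begin{equation}\label{eq:H}
\frac{H_{s+1}(x)}{H_s(x)}\le\frac1{\mu_s}+\frac1{\Lambda(s)-x}\qquad(0\le x<\Lambda(s)).
\end{equation}
Write $\mu=\mu_s$ and $a=\Lambda(s)$. For $y\le a$ we have
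$$-\frac{H_{s+1}'(y)}{H_{s+1}(y)}\le\frac1\mu+\frac1{a+\mu-y}.$$
Indeed, for $s=k$ the left side is $1$. For $s<k$ this follows from the induction hypothesis, since $-H'_{s+1}=H_{s+2}$, $\mu_{s+1}\ge\mu$ and $\Lambda(s+1)\ge a+\mu$. Integrating twice gives
$$\frac{H_s(x)}{H_{s+1}(x)}\ge\int_x^ae^{-(y-x)/\mu}\,\frac{a+\mu-y}{a+\mu-x}\,dy=\frac{\mu(a-x)}{a+\mu-x},$$
which is~\eqref{eq:H}.

For $s\le u<k$, \eqref{eq:d} gives $\lambda_{u+1}\ge\Lambda(u)\bigl((1+1/u)^{2-5/L}-1\bigr)\ge(2-5/L)d(s)$. Also $\Lambda(s)-\Lambda(t)\ge(s-t)d(s)$. Therefore
$$R_t(s)\le\max\Bigl\{1,\frac1{(2-5/L)d(s)}\Bigr\}+\frac1{(s-t)d(s)}.$$
The first bound follows from $d(b)\le d(s)\le2$, and the second from $d(s)\ge(1-o(1))s\,d(b)/b$.
\end{proof}

We can now measure the effect of changing the mean of one increment.

\begin{lem}\label{lem:tilt}
Let $1\le t\le k$, $s\ge t$ and $\Phi(y):=\E[y^{Z_t}h_t(s+Z_t)]$. Then
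$$\Phi(1+\delta)\le e^{6w_t\delta}h_{t-1}(s)\quad(\delta\ge0),\qquad\Phi(1-\delta)\ge e^{-6w_t\delta}h_{t-1}(s)\quad(0\le\delta\le2/3).$$
\end{lem}

\begin{proof}
Write $\Phi(y)=\sum_z\phi_zy^z$. For $z\ge2$, Lemma~\ref{lem:ratio} gives $z\phi_z=\lambda_tR_t(s+z-1)\phi_{z-1}\le3w_t\phi_{z-1}$. So for $y\ge1/3$ we have $\Phi'(y)\le\phi_1+3w_t\Phi(y)\le6w_t\Phi(y)$. Now integrate, using $\Phi(1)=h_{t-1}(s)$.
\end{proof}

\section{Subcritical case: Proof of Theorem~\ref{thm:fine}(i)}\label{sec:sub}

\subsection{Outline}

Assume~\eqref{eq:range}. We will show that, for every $\xi\ge1$,
\begin{equation}\label{eq:sub}
\pr[\G\text{ percolates}]\le\frac1\xi+n\sigma e^{C\xi D}.
\end{equation}
Taking $\xi=\sqrt\omega$ then proves Theorem~\ref{thm:fine}(i). We first reorder the merges, then bound the expected change of weight in one step, and finally apply optional stopping.

\subsection{The synchronous absorption process}

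Each cluster is kept as an ordered list, and $A[t]$ denotes the set of the first $\min(t,|A|)$ vertices of $A$. Start from single vertices and perform rounds $t=1,\dots,k$. At the start of round $t$, the clusters of size at least $t$ are declared \emph{waiting}. While some cluster is waiting, a largest waiting cluster $A$ takes its \emph{turn}:
\begin{enumerate}[(1)]
\item For every other cluster $B$ that has not taken a turn in this round, test whether $A[t]\sim B[t]$.
\item Append to $A$ all the clusters $B$ whose test was positive. The cluster $A$ stops waiting.
\end{enumerate}
All ties are broken by a fixed rule. Every cluster formed in this way is a percolating set.

\begin{lem}\label{lem:process}
After round $t$, for any two distinct clusters $A,B$, the sets $A[t]$ and $B[t]$ have been tested and found not to be joined. In particular, if $\G$ percolates, then some cluster reaches size greater than $k$.
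\end{lem}

\begin{proof}
For a cluster $A$ that survives round $t$, the set $A[t]$ does not change during that round. If $A$ or $B$ took a turn, then the first of them to do so made the required test. Otherwise both have size less than $t$, and the claim follows from round $t-1$. If all sizes are at most $k$ after round $k$, then no two clusters are joined, and $\G$ does not percolate by (J1).
\end{proof}

Note that if $A$ tests $B$ in round $t$, then $|B|\le|A|$, and neither cluster has changed since round $t-1$.

\subsection{Bounding one turn}

Let $m$ be the largest integer in $[2,k]$ with $d(m)\le1/4$, or $m=2$ if there is none. Let $n_b$ be the current number of clusters of size $b$. Call the current partition \emph{good} if all its clusters have size at most $k$ and
\begin{equation}\label{eq:good}
n_b\le\xi n\lambda_1b^2y_b\quad(2\le b\le m),\qquad\sum_{b>m}n_b\le\xi n\lambda_1\sum_{m/2<b\le m}b^2y_b.
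\end{equation}
For a sufficiently large absolute constant $C_0$, set
$$\eps_t:=C_0\xi\Bigl(\frac1{k^2}+\sum_{b=2}^k0.95^b\frac{d(b)}{d(\max(t,b))}\Bigr).$$

\begin{lem}\label{lem:turn}
Condition on a history in which the partition is good and a cluster $A$ of size $s$ is about to take its turn in round $t$. Its size $s'$ after the turn satisfies
$$\E\,h_t(s')\le e^{6w_t\eps_t}h_{t-1}(s).$$
\end{lem}

\begin{proof}
\emph{Step 1: Poisson domination.}
Each earlier test concerned either pairs inside one current cluster or pairs between two current clusters. All tests of the second kind were negative. Hence the edge sets between $A$ and the different clusters $B$ are conditionally independent. For a cluster $B$ that is about to be tested, the conditioning event contains $\{A\not\sim B\}$. By Lemma~\ref{lem:process} it is contained in $\{A[t-1]\not\sim B[t-1]\}$. So if $|B|=b\le s$, the test is positive with probability at most
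$$\frac{F(t\min(t,b))-F((t-1)\min(t-1,b))}{1-F(sb)}.$$
For $b=1$ the numerator is $\lambda_t/n\le2k/n$, and the denominator is at least $1-2k/n$. For $b\ge2$ the numerator is at most $2\Lambda(b)\lambda_t/(n\lambda_1)$ by Lemma~\ref{lem:growth}(i); if $b\ge t$, apply that lemma twice, passing through $F(t(t-1))$. By Lemma~\ref{lem:k}, the numerator is also $o(1)$ and the denominator is $1-o(1)$.

A Bernoulli variable of mean $p$ is dominated by $\Po(p/(1-p))$. Thus $s'$ is dominated by $s+\sum_{b\le s}bY_b$, where the $Y_b\sim\Po(\alpha_b\lambda_t)$ are independent and
$$\alpha_1:=1+\frac{5k}n,\qquad\alpha_b:=\frac{3n_b\Lambda(b)}{n\lambda_1}\quad(2\le b\le s).$$
Put $\rho_b:=\sup_{u>s}h_t(u+b-1)/h_t(u)$. Then $h_t(s+\sum bY_b)\le h_t(s+\sum Y_b)\prod\rho_b^{Y_b}$, so
$$\E\,h_t(s')\le\sum_{z\ge0}e^{-\lambda_t\sum\alpha_b}\frac{(\lambda_t\sum\alpha_b\rho_b)^z}{z!}h_t(s+z)\le\Phi\Bigl(\sum_{b\le s}\alpha_b\rho_b\Bigr).$$
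By Lemma~\ref{lem:tilt} it suffices to show that $\sum\alpha_b\rho_b\le1+\eps_t$. The term $b=1$ is at most $1+k^{-2}$.

\emph{Step 2: sizes $2\le b\le\min(m,s)$.}
The ratio defining $\rho_b$ is a product of $b-1$ factors $R_t(v)$, of which the $j$-th has $v\ge\max(t,b)+j$. Apply the first bound of Lemma~\ref{lem:ratio} for $j=1$ and the second for $j\ge2$. In the latter case $b\ge3$, so $d(b)\le1/4$ and $b/(2(b+j)d(b))\ge1$. This gives
$$\rho_b\le\frac3{d(\max(t,b))}\prod_{j=2}^{b-1}1.001\Bigl(1+\frac2j\Bigr)\frac b{2(b+j)d(b)}.$$
By~\eqref{eq:good}, $\alpha_b\le3\xi b^2(b\,d(b))^{b-1}/(b-2)!$. Since $\prod_{j=2}^{b-1}(1+2/j)\le b^2$, we obtain
$$\alpha_b\rho_b\le9\xi b^4\,1.001^b\,\frac{b^{2b-3}(b+1)!}{2^{b-2}(b-2)!\,(2b-1)!}\cdot\frac{d(b)}{d(\max(t,b))}\le C\xi\,0.95^b\frac{d(b)}{d(\max(t,b))}.$$
The last step uses $b^{2b}/(2^b(2b)!)\le(e^2/8)^b$ and $e^2/8<0.924$.

\emph{Step 3: sizes $m<b\le s$.}
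Suppose such sizes exist, and put $M=m+1\le s\le k$. Then $d(M)>1/4$, so $k<9M$ by~\eqref{eq:d}. Lemma~\ref{lem:ratio}, with $M$ in place of $b$, gives
$$\rho_b\le\frac1{h_t(s+1)}=\prod_{u=s+1}^kR_t(u)\le1.001^{9M}(k+2)^2\prod_{u=M+1}^{2M}\frac{2M}u\le Cm^2\Bigl(1.001^9\,\frac e2\Bigr)^m.$$
If $m\ge3$ and $m/2<b\le m$, then $d(b)\le1.001b/(4m)$ by~\eqref{eq:d}, and so
$$y_b\le e^bd(b)^{b-2}\le64\Bigl(\frac{1.001\,eb}{4m}\Bigr)^b\le64\Bigl(1.001\,\frac e4\Bigr)^m.$$
For the last inequality, note that its left side is log-convex in $b$, and check $b=m/2$ and $b=m$. The resulting bound also holds for $m=2$, since $y_2=1$. Using~\eqref{eq:good} and $\Lambda(b)\le2k$, we conclude that
$$\sum_{m<b\le s}\alpha_b\rho_b\le C\xi m^6\Bigl(1.001^{10}\,\frac{e^2}8\Bigr)^m\le C\xi\,0.95^m\le\frac{C\xi}{k^2}.$$
Together these estimates give $\sum\alpha_b\rho_b\le1+\eps_t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fine}(i)}

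Let $\Gamma_t:=6\sum_{u\le t}w_u\eps_u$. By Lemma~\ref{lem:sum} and $w_u\le u$,
$$\Gamma_k\le C\xi\Bigl(1+\sum_{b\ge2}0.95^b(b^2+bD)\Bigr)\le C\xi D.$$
During round $t$, give a cluster $A$ the weight $e^{-\Gamma_t}h_t(|A|)$ if it has taken its turn, and $e^{-\Gamma_{t-1}}h_{t-1}(|A|)$ otherwise. No weight changes between rounds, since a cluster that ends round $t$ without a turn has size less than $t$ and weight $0$.

Stop the process as soon as the partition is not good. By Lemma~\ref{lem:turn}, the total weight is a non-negative supermartingale, and it starts at $nh_0(1)$. A cluster of size greater than $k$ has weight at least $e^{-\Gamma_k}$. So the probability of stopping with such a cluster is at most $nh_0(1)e^{\Gamma_k}$, which is at most $n\sigma e^{C\xi D}$ by~\eqref{eq:h0}.

By Lemma~\ref{lem:count} and Markov's inequality, with probability at least $1-1/\xi$ there are at most $\xi n\lambda_1b^2y_b$ percolating sets of size $b$ for every $2\le b\le m$. Clusters are disjoint percolating sets, so in this case~\eqref{eq:good} holds throughout, by (J3). Lemma~\ref{lem:process} now gives~\eqref{eq:sub}.\qed

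\section{Supercritical case: Proof of Theorem~\ref{thm:fine}(ii)}\label{sec:super}

Theorem~\ref{thm:fine}(ii) follows from the two lemmas of this section. We apply the first after the reduction to~\eqref{eq:range}, and the second to the original probabilities.

\subsection{Creating a large cluster}

\begin{lem}\label{lem:seed}
If~\eqref{eq:range} holds and $\ln(n\sigma)\ge\omega D$, then whp $\cN$ occurs.
\end{lem}

\begin{proof}
The full edges form a copy of $G(n,\lambda_1/n)$, where $\lambda_1\to0$ and $n\lambda_1\ge n\sigma\ge e^{\omega D}$. Whp this graph has at most $n\lambda_1$ edges, of which at least $M:=\lfloor n\lambda_1/\omega\rfloor$ are isolated. Condition on such a graph. The vertices in no full edge form the \emph{pool}.

We make one \emph{trial} from each of $M$ isolated full edges. A trial starts with the list $X$ of the two ends of its edge. At step $t=1,2,\dots$, as long as $t\le\min(|X|,K)$, it moves every pool vertex joined to $X[t]$ from the pool to the end of $X$. The set $X$ is always percolating, and the trial \emph{succeeds} if it ends with $|X|>K$. We stop early if a trial succeeds, or if failed trials have removed more than $n\lambda_1$ vertices from the pool. Thus each trial begins with at least $(1-3\lambda_1)n$ pool vertices.

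No pair is examined twice, and each examined pair is conditioned only on not being full. Within a trial we may therefore give each pool vertex $v$, in advance, an independent sequence of colour sets for its successive pairs with $X$. Let $T_v$ be the first step by which all colours have appeared. The $T_v$ are independent, and
$$F(t)-tF(1)\le\pr[T_v\le t]=1-\frac{1-F(t)}{(1-F(1))^t}\le F(t).$$
With $S(t):=|\{v:T_v\le t\}|$, the trial succeeds if and only if $2+S(t)>t$ for all $t\le K$.

\emph{The probability of success.}
Put $\zeta=3\lambda_1+n^{-1/3}$ and $\Lambda^*(t)=(1-\zeta)(\Lambda(t)-t\lambda_1)$. A $\Po((1-\zeta)n)$ variable exceeds the size of the pool with probability at most $e^{-cn^{1/3}}$. Using only this many pool vertices, we see that the trial succeeds with probability at least
$$\pr\bigl[2+\Pi(\Lambda^*(t))>t\text{ for all }t\le K\bigr]-e^{-cn^{1/3}}.$$
For $k<t\le K$ we have $\Lambda^*(t)\ge1.5t$. By Harris's inequality, these steps cost at most a factor $\kappa$. Next, $\Lambda^*(1)=0$, and for $2\le t\le k$ the increments of $\Lambda^*$ are $(1-\delta_t)\lambda_t$ with $0\le\delta_t\le\zeta+\lambda_1/\lambda_t$. As $\lambda_t\ge d(t)\ge(2-o(1))\lambda_1$, we have
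$$\delta_t\le\frac23\qquad\text{and}\qquad\delta_t\le n^{-1/3}+\frac{7d(1)}{d(t)}.$$
Applying Lemma~\ref{lem:tilt} for $t=k,\dots,2$ shows that the conditions for $t\le k$ hold with probability at least $h_1(2)\exp(-6\sum w_t\delta_t)$. By Lemma~\ref{lem:sum} this is at least $h_1(2)e^{-CD}$. Moreover, by Lemma~\ref{lem:ratio},
$$\sigma\le\E\,h_1(1+Z_1)\le h_1(2)\sum_{z\ge1}\frac{\lambda_1^z}{z!}\Bigl(\frac3{\lambda_1}\Bigr)^{z-1}\le7\lambda_1h_1(2).$$
Since $\sigma\ge n^{-2}$, the error term is negligible. So each trial succeeds with conditional probability at least $e^{-CD}\sigma/\lambda_1$. The probability of $M$ failures is at most $\exp(-e^{-CD}n\sigma/(2\omega))=o(1)$.

\emph{The cost of failure.}
Suppose that a trial ends with $|X|=s\le K$. If $s>k$, then the binomial variable $S(s)$ is less than $s$, although its mean is at least $1.5s$. This has probability at most $e^{-cs}$. If $9\le s\le k$, then $S(j)\ge j-1$ for $j=\lfloor s/9\rfloor$. By~\eqref{eq:d} this has probability at most $\Lambda(j)^{j-1}/(j-1)!\le4(e/4)^j$. Hence the expected total number of vertices removed by failed trials is $O(M)$. By Markov's inequality, it exceeds $n\lambda_1$ with probability $O(1/\omega)$. So whp some trial succeeds.
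\end{proof}

\subsection{Absorbing the remaining vertices}

\begin{lem}\label{lem:end}
If $\sigma\ge n^{-2}$, then the probability that $\G$ is connected and $\cN$ occurs, but $\G$ does not percolate, is $o(1)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:k} we have $(Kp_2)^2\ge F(K)>2K/n$, so $p_2\ge n^{-0.51}$. Also $F(1)\ge\sigma/n$, so $\sum_iq_i\le\ln(1/F(1))\le3L$. However large $r$ is, it follows that
\begin{equation}\label{eq:dense}
\sum_{i\ge2}q_i^s\le3L\exp\bigl(-(s-1)n^{-0.51}\bigr)\qquad(s\ge1).
\end{equation}
In particular, $1-F(s)\le n^{-0.9s/n}+n^{-5}$ for $s\ge n^{2/3}$. Together with Lemmas~\ref{lem:growth} and~\ref{lem:k}, this shows that $F(s)\ge2s/n$ for all $K\le s\le n/3$.

A final cluster is percolating, and no outside vertex is joined to it. By Lemma~\ref{lem:count}, the expected number of final clusters of size $s$ is at most
$$\binom nsF(s)^{s-1}(1-F(s))^{n-s}\le n\,\pr[\Bi(n-1,F(s))=s-1].$$
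For $K<s\le n/3$, the Chernoff bound makes this at most $ne^{-(s-1)/4}\le n^{-9}$. For $s>n/3$ and $j:=n-s\ge n^{1/3}$, the left side is at most $(2en^{1-0.9s/n}/j)^j$. This is at most $2^{-j}$, as one sees by treating $j\ge n/10$ and $j<n/10$ separately. So whp every final cluster with more than $K$ vertices misses fewer than $n^{1/3}$ vertices.

A given vertex has degree at most $n^{1/3}$ in $G_i$ with probability at most $n^{n^{1/3}}q_i^{n/2}$. By~\eqref{eq:dense}, whp this happens for no vertex and no $i\ge2$.

Suppose that both of these likely events hold, that $\cN$ occurs and that $G_1$ is connected. Then some final cluster $A$ misses fewer than $n^{1/3}$ vertices. If $A\ne[n]$, some vertex outside $A$ has a neighbour in $A$ in colour $1$. By its degrees it also has one in every other colour, which is impossible. Hence $A=[n]$.
\end{proof}

\section{Locating the threshold}\label{sec:locate}

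Definitions~\eqref{eq:J} and~\eqref{eq:sigma} make sense for any non-decreasing function $\Lambda$ with $\Lambda(0)=0<\Lambda(1)$. We then write $J[\Lambda]$ and $\sigma[\Lambda]$. Note that $\sigma[\Lambda]$ is increasing in $\Lambda$.

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{lem}\label{lem:ld}
For any such $\Lambda$ we have $\sigma[\Lambda]\le e^{-J[\Lambda]}$. Conversely, suppose that $0<\mu_1\le\dots\le\mu_K$ and $\mu_1+\dots+\mu_t\le\Lambda(t)$ for all $t\le K$. If $I:=\sum_t\psi(\mu_t)=O(L)$, then
$$\sigma[\Lambda]\ge\exp\bigl(-I-O(\sqrt L\ln L)\bigr).$$
\end{lem}

\begin{proof}
Let $\check\lambda_t$ be the increments of $\check\Lambda$, and let $\theta_t=\max\{0,-\ln\check\lambda_t\}$. The $\theta_t$ are non-negative and non-increasing. By partial summation, the event in~\eqref{eq:sigma} implies $\sum\theta_t(Z_t-1)\ge0$. Hence
$$\sigma[\Lambda]\le\exp\sum_t\bigl(\lambda_t(e^{\theta_t}-1)-\theta_t\bigr).$$
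Between consecutive points where $\check\Lambda=\Lambda$, the $\theta_t$ are constant, and $\lambda_t$ and $\check\lambda_t$ have the same sum. So we may replace $\lambda_t$ by $\check\lambda_t$, and the exponent becomes $-J[\Lambda]$.

For the converse we may assume that $Z_t\sim\Po(\mu_t)$. We use cyclic shifts, as in~\cite{CKM}. If $\ell$ non-negative integers sum to $\ell$, then some cyclic shift has $j$-th partial sum at least $j$ for every $j$. Thus $\ell$ independent $\Po(\mu)$ variables have this property with probability at least
\begin{equation}\label{eq:cycle}
\ell^{-1}\pr[\Po(\ell\min(\mu,1))=\ell]\ge e^{-\ell\psi(\mu)-1}\ell^{-3/2}.
\end{equation}
Let $\delta=L^{-1/2}\ln L$. Divide $\{1,\dots,K\}$ into consecutive blocks, where the block starting at $a$ has length $\ell_a=\lceil\delta a\rceil$, except that the last may be shorter. There are $O(\delta^{-1}\ln K)$ blocks. Applying~\eqref{eq:cycle} to each of them gives
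$$\ln(1/\sigma[\Lambda])\le\sum_a\ell_a\psi(\mu_a)+O(\delta^{-1}\ln^2K).$$
For every $t$, the blocks starting at or before $t$ have total length at most $(1+\delta)t$. Since $\psi(\mu_t)$ is non-increasing, partial summation gives $\sum_a\ell_a\psi(\mu_a)\le(1+\delta)I$.
\end{proof}

If $J\ge(1+\eps)L$, the lemma gives $\ln(n\sigma)\le-\eps L$. If $J\le(1-\eps)L$, taking $\mu_t=\check\lambda_t$ gives $\ln(n\sigma)\ge\eps L/2$. So Theorem~\ref{thm:main} follows from Theorem~\ref{thm:fine}.\qed

\subsection{The critical constants}

For $j\ge2$ and $2\le\tau\le K$, let $\Lambda_{j,\tau}(t):=t^j/(j\tau^{j-1})$. This function is convex, with derivative $(t/\tau)^{j-1}$, and
$$\int_0^\infty\psi\bigl((t/\tau)^{j-1}\bigr)\,dt=\frac{(j-1)^2}j\,\tau=\frac\tau{\tau_j}L,\qquad\text{where }\tau_j:=\frac{jL}{(j-1)^2}.$$
Since $\psi$ is convex, $J[\Lambda_{j,\tau}]$ is at most this integral. Since $\psi$ is non-increasing, it is at least the same integral over $[1,\infty)$. Therefore, uniformly in $j$,
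\begin{equation}\label{eq:power}
J[\Lambda_{j,\tau}]=\frac{\tau-O(\ln\tau)}{\tau_j}\,L.
\end{equation}
The constants $\gamma_j$ arise because $\Lambda_{j,\tau_j}(t)=\gamma_jL^{1-j}t^j$. In the next two proofs we may assume that $\eps$ is small.

\begin{proof}[Proof of Corollary~\ref{cor:const}]
(i) We have $\Lambda(t)\le nP_jt^j\le\Lambda_{j,\tau}(t)$ with $\tau=(1-\eps)^{-1/(j-1)}\tau_j$. By Lemma~\ref{lem:ld} and~\eqref{eq:power}, $\sigma\le n^{-1-c}$. Now apply Theorem~\ref{thm:fine}.

(ii) Let $j\ge3$ be the largest index with $p_jL\to0$, or $j=2$ if there is none. We claim that, for $1\le t\le K$,
$$n\prod_{i\le j}(1-q_i^t)\ge(1+\eps/2)\gamma_jL^{1-j}t^j.$$
If $j\ge3$ or $p_2\le L^{-3/2}$, the left side is $(1-o(1))nP_jt^j$. Otherwise it is at least $t^2/(2\sqrt L)$, because $p_1\ge0.9L/n$. This proves the claim.

Fix a small $\eta>0$ and put $g(t)=\min\{1,t/(\eta L)\}$. For $i>j$, concavity gives $1-q_i^t\ge(1-o(1))g(t)$. Hence Lemma~\ref{lem:ld} applies with
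$$\mu_t=\int_{t-1}^t(u/\tau)^{j-1}g(u)^{r-j}\,du,\qquad\tau=(1+\eps/3)^{-1/(j-1)}\tau_j.$$
We have $\psi(xy)\le\psi(x)+\ln(1/y)$ for $y\le1$. By Jensen's inequality, $I\le(\tau/\tau_j+r\eta)L$. For small $\eta$ this gives $\sigma\ge n^{-1+c}$, and Theorem~\ref{thm:fine} applies.

(iii) Take $p_1=p_2$ with $nP_2L=(1+\eps)/4$, and $p_3=3/L$. Both product conditions in (ii) hold, since $3/4>\gamma_3$, and whp $\G$ is connected. However, for small $\eps$ and $1\le t\le K$,
$$\Lambda(t)\le(1-e^{-121})nP_2t^2\le(1-\eps)\gamma_2t^2/L.$$
As in (i), whp $\G$ does not percolate.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equal}]
By monotonicity we may take $p=(1\pm\eps)p_c$. Note that $\tau_r\to\infty$, and that $n(yp_ct)^r=\Lambda_{r,\tau}(t)$ for $\tau=y^{-r/(r-1)}\tau_r$. Taking $y=1-\eps$ proves the subcritical statement as before.

For the other statement, take $y=1+\eps/2$. Since $p_c\tau_r=(\tau_r/(rn))^{1/r}\to0$, we have $\Lambda\ge\Lambda_{r,\tau}$ on $[1,2\tau]$. In particular $d(2\tau)\ge2^{r-1}/r\ge1$, so $\Lambda(t)\ge t$ on $[2\tau,K]$ by Lemma~\ref{lem:growth}. Thus Lemma~\ref{lem:ld} applies with $\mu_t=\min\{1,\Lambda_{r,\tau}(t)-\Lambda_{r,\tau}(t-1)\}$, and gives $\sigma\ge n^{-1+c}$. Finally, whp $\G$ is connected, because $p\ge n^{-0.51}$ and $r\le L$.
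\end{proof}

\subsection{The critical window}

We use the following estimate for Brownian motion $B$ started at $x$, from Mallein~\cite[Lemma~2.3]{Mal}. For $h>0$, let $W_M=e^{-h\int_0^MB_s\,ds}\,\mathbf 1\{B\ge0\text{ on }[0,M]\}$. Then
\begin{equation}\label{eq:airy}
\lim_{M\to\infty}\frac1M\ln\sup_{x\ge0}\E_xW_M=\lim_{M\to\infty}\frac1M\ln\inf_{x\in[1,2]}\E_x\bigl[W_M;\,B_M\in[1,2]\bigr]=a_1\Bigl(\frac{h^2}2\Bigr)^{1/3}.
\end{equation}
The division into blocks below also follows~\cite{Mal}. Under the hypotheses of Corollary~\ref{cor:window}, whp $\G$ is connected.

\begin{proof}[Proof of Corollary~\ref{cor:window}(i)]
For $1\le t\le K$ we have $\Lambda(t)=(1+o(L^{-2/3}))nP_rt^r$. By monotonicity, it suffices to estimate $\sigma[\Lambda]$ for $\Lambda=\Lambda_{r,\tau}$ with
$$\tau=\Bigl(1-\frac{x+o(1)}{r-1}L^{-2/3}\Bigr)\tau_r.$$
By~\eqref{eq:power}, $J=L-(x+o(1))L^{1/3}/(r-1)$.

Let $T=\tau+O(1)$ be the last $t$ with $\lambda_t\le1$. By~\eqref{eq:cycle}, the conditions for $t>T$ change $\ln\sigma$ by only $O(\ln K)$. The numbers $\delta_t:=\ln(\lambda_{t+1}/\lambda_t)>0$ do not depend on $n$, and $t\delta_t\to r-1$. Let $X$ be a random walk from $0$ with steps distributed as $\Po(1)-1$, and put
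$$Q(T):=\E\Bigl[\exp\Bigl(-\sum_{t\le T}\delta_tX_t\Bigr);\ X_1,\dots,X_T\ge0\Bigr].$$
The density of $(Z_t)_{t\le T}$ with respect to independent $\Po(1)$ variables is
$$\prod_{t\le T}e^{1-\lambda_t}\lambda_t^{Z_t}=\exp\Bigl(-J-\sum_{t<T}\delta_tX_t+X_T\ln\lambda_T\Bigr),\qquad X_t=\sum_{u\le t}(Z_u-1).$$
As $-\delta_T\le\ln\lambda_T\le0$, the conditions for $t\le T$ hold with probability between $e^{-J}Q(T)$ and $e^{-J}Q(T-1)$.

Fix $M$, and cut time at $t_1=1$ and $t_{j+1}=t_j+\lceil Mt_j^{2/3}\rceil$. There are $(3+o(1))T^{1/3}/M$ blocks before $T$. In block $j$, scale time by $t_j^{2/3}$ and space by $t_j^{1/3}$. If the scaled starting points converge to $z\in[0,\infty]$ as $j\to\infty$, then by Donsker's theorem the expected factor contributed by the block converges to $\E_zW_M$, with $h=r-1$. This limit is read as $0$ for $z=\infty$. The same holds with the scaled endpoint restricted to $[1,2]$.

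Now apply the Markov property at the times $t_j$. For an upper bound on $Q(T)$, take the supremum over the starting point in each block. For a lower bound, complete the last block and require $X_{t_j}/t_j^{1/3}\in[1,2]$ for all large $j$; the initial blocks cost a constant factor. Letting $T\to\infty$ and then $M\to\infty$, we obtain from~\eqref{eq:airy} that
$$\ln Q(T)\sim3a_1\bigl((r-1)^2T/2\bigr)^{1/3}\sim3a_1(rL/2)^{1/3}.$$
Hence $\ln(n\sigma)=(x-x_r+o(1))L^{1/3}/(r-1)$, and Theorem~\ref{thm:fine} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:window}(ii)]
Let $\Lambda$ and $k$ refer to $x=0$. Since $tF'(t)/F(t)\le r$ and $d(k+1)>2$, we have $d(t)\ge(t/(k+1))^{r-1}$ for $t\le k$. So~\eqref{eq:h0} gives $1/n=\sigma\ge e^{-O(k)}$, that is, $k=\Omega(L)$.

Let $j=\lfloor k/9\rfloor$, so that $\Lambda(j)\le j/4$. Multiplying $\lambda_1,\dots,\lambda_j$ by $1\pm\delta$ has likelihood ratio $(1\pm\delta)^{Z_1+\dots+Z_j}e^{\mp\delta\Lambda(j)}$, and survival forces $Z_1+\dots+Z_j\ge j$. Scaling the remaining increments in the same way moves $\sigma$ further in the same direction. For small $\delta>0$ it follows that
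$$\sigma[(1+\delta)\Lambda]\ge e^{c\delta L}/n\qquad\text{and}\qquad\sigma[(1-\delta)\Lambda]\le e^{-c\delta L}/n.$$
As $p_1\le(\lambda_1/n)^{1/r}$, we have $p_1K\to0$. Multiplying $p_1$ by $1+x/L$ therefore multiplies $\Lambda(t)$ by $1+(1+o(1))x/L$, uniformly for $1\le t\le K$. The two limits now follow from Theorem~\ref{thm:fine} with $D=1$.

For the last claim we may assume that $x$ is bounded. Survival is witnessed by the first $K$ points of $\Pi$, so thinning gives $\sigma[(1-\delta)\Lambda]\ge(1-\delta)^K/n$. Thus Lemma~\ref{lem:end} applies, and the probability of percolation is $\pr[\cN]+o(1)$. By (J3), $\cN$ has a witness with at most $2K$ edges of colour $1$, namely one for each merge. Deleting each edge of $G_1$ with probability $o(1/L)$ therefore changes $\pr[\cN]$ by $o(1)$.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

\subsection{Inside the window}

Under~\eqref{eq:three}, Theorem~\ref{thm:fine} leaves undecided only the case $n\sigma=\Theta(1)$. We have not determined the limiting probability there. Without~\eqref{eq:three}, the undecided range is $\ln(n\sigma)=O(\ln\ln n)$. This loss comes from the harmonic sum in Lemma~\ref{lem:sum}. We expect that removing it requires a walk that also accounts for clusters of size two.

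\subsection{Correlated colours}

If the colours on a single pair are allowed to be dependent, then $F$, $J$ and $\sigma$ can still be defined. Lemmas~\ref{lem:growth} and~\ref{lem:count} rely on independence, however. It would be interesting to know for which joint distributions Theorem~\ref{thm:main} remains true.

\begin{thebibliography}{99}

\bibitem{AL}
M.~Aizenman and J.~L. Lebowitz.
Metastability effects in bootstrap percolation.
{\em J. Phys. A}, 21:3801--3813, 1988.

\bibitem{AK}
O.~Angel and B.~Kolesnik.
Thresholds for contagious sets in random graphs.
arXiv:1611.10167.

\bibitem{BRSS}
B.~Bollob\'as, O.~Riordan, E.~Slivken, and P.~Smith.
The threshold for jigsaw percolation on random graphs.
{\em Electron. J. Combin.}, 24(2):Paper 2.36, 2017.

\bibitem{BCDS}
C.~D. Brummitt, S.~Chatterjee, P.~S. Dey, and D.~Sivakoff.
Jigsaw percolation: What social networks can collaboratively solve a puzzle?
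{\em Ann. Appl. Probab.}, 25(4):2013--2038, 2015.

\bibitem{CG}
O.~Cooley and A.~Guti\'errez.
Multi-coloured jigsaw percolation on random graphs.
arXiv:1712.00992.

\bibitem{CKM}
O.~Cooley, T.~Kapetanopoulos, and T.~Makai.
The sharp threshold for jigsaw percolation in random graphs.
arXiv:1809.01907.

\bibitem{ER}
P.~Erd\H{o}s and A.~R\'enyi.
On random graphs. I.
{\em Publ. Math. Debrecen}, 6:290--297, 1959.

\bibitem{GS}
J.~Gravner and D.~Sivakoff.
Nucleation scaling in jigsaw percolation.
{\em Ann. Appl. Probab.}, 27(1):395--438, 2017.

\bibitem{JLTV}
S.~Janson, T.~\L uczak, T.~Turova, and T.~Vallier.
Bootstrap percolation on the random graph $G_{n,p}$.
{\em Ann. Appl. Probab.}, 22(5):1989--2047, 2012.

\bibitem{Mal}
B.~Mallein.
Maximal displacement of a branching random walk in time-inhomogeneous environment.
arXiv:1307.4496.

\bibitem{ST}
G.-P. Scalia-Tomba.
Asymptotic final-size distribution for some chain-binomial processes.
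{\em Adv. in Appl. Probab.}, 17(3):477--495, 1985.

\end{thebibliography}

\end{document}
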